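\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
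\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HN}{HN}

\begin{document}

\title[On the shortest equations of hypersurfaces]{On the shortest equations of projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14Q20, 68Q17, 15A69, 11E76.\\
\mbox{\hspace{11pt}}{\it Key words}: Sparse polynomials, Chow rank, Hilbert's Nullstellensatz, hardness of approximation.}

\begin{abstract}
We study the least number of monomials that a form of fixed degree $d\geq 3$ can have after a linear change of variables. Over every field, we prove that for forms with $s$ monomials this number is NP-hard to approximate within a factor $s^{\theta_d-\varepsilon}$, where $\theta_d=(d-2)^2/(d-1)^2$. The best exponent known before was $1/3$, and it required unbounded degree. We also show that computing this number exactly is polynomial-time equivalent to solving systems of polynomial equations over the ground field, and that the same is true for the Chow rank. In particular, the minimum circuit size problem for arithmetic circuits of depth three is NP-hard, already for cubic forms. These results answer three questions of Baraskar, Dewan, Saha and Sinha.
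\end{abstract}

\maketitle

\section*{Introduction}

Let $\F$ be a field and let $X\subseteq \mathbf{P}^{n-1}$ be the hypersurface given by a form $f\in\F[x_1,\ldots,x_n]$ of degree $d$. The number $\#f$ of monomials of $f$ depends on the coordinates, but
\[
\spa(f):=\min\{\#f(Ax) : A\in\GL_n(\F)\},
\]
the length of a shortest equation of $X$, is a projective invariant. It is called the \emph{sparse-orbit complexity} of $f$ in \cite{BDSS24}. For quadrics it can be read from the classical invariants: it is $\lceil \rho/2\rceil$ for a complex quadratic form of rank $\rho$, and $\max(p,q)$ for a real quadratic form of signature $(p,q)$. It is natural to ask whether $\spa(f)$ can be computed, or at least estimated, for cubics and for forms of any other given degree.

The algorithmic study of this invariant goes back to Grigoriev and Karpinski \cite{GK93}, who gave an algorithm of exponential running time. Efficient algorithms are known for recognizing some particular short equations, such as the Fermat forms \cite{Kay11} and certain design polynomials \cite{BDS24}. The general problem was posed in \cite{GST23,BDS24}. Baraskar, Dewan, Saha and Sinha proved in \cite[Theorems 1 and 2]{BDSS24} that over every field it is NP-hard to compute $\spa(f)$, and even to approximate it within a factor $s^{1/3-\varepsilon}$, where $s=\#f$. The degree of their forms grows with the size of the instance, so these theorems do not apply to hypersurfaces of a given degree. They asked whether the problem is still hard in constant degree, and whether the factor can be raised to $s^{1-\varepsilon}$. Note that a factor $s$ is trivially achievable. Our first result answers both questions at once.

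\begin{introthm}[see Theorem~\ref{thm:gap}]\label{thmA}
Let $\F$ be any field, let $d\geq 3$, and let $0<\varepsilon<\theta_d:=\left(\frac{d-2}{d-1}\right)^2$. Given an integer $r$ and a form $f$ of degree $d$ with $s$ monomials, it is NP-hard to distinguish between
\[
\spa(f)\leq r\qquad\text{and}\qquad \spa(f)\geq s^{\theta_d-\varepsilon}\,r.
\]
\end{introthm}

The exponent is $1/4$ for cubics, it is $4/9>1/3$ for quartics, and it tends to $1$ with $d$. On the other hand, in characteristic zero a factor $d\cdot s^{1-1/d}$ can be achieved by linear algebra (see Proposition~\ref{prop:upper}). Hence, in that case, the best exponent attainable in polynomial time is $1-\Theta(1/d)$ unless $\mathrm{P}=\mathrm{NP}$.

Over an infinite field, NP-hardness does not determine the complexity of the exact problem. The natural benchmark is \emph{Hilbert's Nullstellensatz} $\HN_\F$, the problem of deciding whether a system of polynomial equations has a solution in $\F$. It is NP-hard over every field, it defines the class $\exists\R$ when $\F=\R$, and it is Hilbert's tenth problem over the rationals when $\F=\Q$. For the related problem of shortening a polynomial by a \emph{translation}, hardness for the Nullstellensatz was proved by Chillara, Grichener and Shpilka \cite{CGS23} over domains that are not fields, and by Bl\"aser, Dutta and Jindal \cite{BDJ26} over fields. Since a translation never shortens a homogeneous polynomial, these results do not cover forms. We prove the following.

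\begin{introthm}[see Theorem~\ref{thm:exact} and Proposition~\ref{prop:member}]\label{thmB}
Let $\F$ be any field and let $d\geq 3$. Deciding whether a form $f$ of degree $d$ satisfies $\spa(f)\leq r$ is polynomial-time equivalent to $\HN_\F$. Moreover, for $0<\varepsilon<\frac13$ it is $\HN_\F$-hard to distinguish between $\spa(f)\leq r$ and $\spa(f)\geq(\frac43-\varepsilon)r$.
\end{introthm}

In particular, the problem is $\exists\R$-complete for real cubics. By the theorems of Pheidas \cite{Phe91} and Videla \cite{Vid94}, it is undecidable for cubics over $\F_p(t)$.

A main reason for the interest in $\spa(f)$ is its relation with arithmetic circuits of depth three. The \emph{Chow rank} $\ch(f)$ is the least number of products of $d$ linear forms whose sum is $f$. If we allow products of arbitrarily many polynomials of degree at most one, we obtain a number $\pr(f)$, and
\[
\pr(f)\leq\ch(f)\leq\spa(f)\leq\#f.
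\]
These two numbers are the least top fan-in of a homogeneous, respectively arbitrary, depth three circuit computing $f$. Minimizing the top fan-in is known to be NP-hard, and in fact $\HN_\F$-hard, for the restricted circuits corresponding to tensor rank \cite{Has90,Shi16,SS18}, and there are similar results for Waring rank \cite{Shi16}. For homogeneous and for arbitrary depth three circuits the question was left open in \cite[\S 1.1]{BDSS24}. Our last result settles it.

\begin{introthm}[see Theorem~\ref{thm:chow} and Proposition~\ref{prop:member}]\label{thmC}
Let $\F$ be any field and let $d\geq 3$. For forms $f$ of degree $d$, deciding whether $\ch(f)\leq r$ is polynomial-time equivalent to $\HN_\F$, and deciding whether $\pr(f)\leq r$ is $\HN_\F$-hard. In particular, both problems are NP-hard.
\end{introthm}

Let us describe the methods. In \cite{BDSS24}, high powers of the variables force a good change of coordinates to have a special shape. In fixed degree we have instead to count monomials in a completely arbitrary basis, and we do so by means of directional derivatives. The ranks of such derivatives are used to control changes of coordinates in \cite{Kay11}, and in the differential method for automorphisms of hypersurfaces \cite{OY19,GALMV22}. For Theorem~\ref{thmA} we construct $q$ families of linear forms such that any $q-1$ of them make up a coordinate system, while in every coordinate system some family is dense. This rests on the folded Wronskian argument of Guruswami and Kopparty \cite{GK16}. We then multiply such forms according to an instance of Label Cover. Thus, unlike \cite{BDSS24}, we use the PCP theorem. The main difficulty is to rule out cancellations in these products, in every characteristic. Theorems~\ref{thmB} and~\ref{thmC} are elementary, and start from a minimum rank problem as in \cite{BFS99,SS18}.

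The paper has four sections. In \S\ref{sec1} we bound the number of monomials of a bihomogeneous form in an arbitrary basis. In \S\ref{sec2} we construct the families of linear forms, and in \S\ref{sec3} we use them to prove Theorem~\ref{thmA}. Theorems~\ref{thmB} and~\ref{thmC} are proved in \S\ref{sec4}, which depends only on \S\ref{sec1}. Two combinatorial lemmas needed in \S\ref{sec3} are deduced from known results in the Appendix.

\section{Derivatives and monomials}\label{sec1}

In this section we prove the two lower bounds for $\spa(f)$ that are used in the rest of the paper.

We begin with some conventions. The field $\F$ and the degree $d$ are fixed, $\F_0$ is the prime field, $\Fb$ is an algebraic closure of $\F$, and $[n]=\{1,\ldots,n\}$. Polynomials are given as lists of monomials and coefficients. The coefficients of all inputs, including those of $\HN_\F$, lie in a fixed subring of $\F$, which is either the image of $\ZZ$ or a polynomial ring over it (we take $\F_p[t]$ when $\F=\F_p(t)$). Solutions, changes of coordinates and decompositions are sought over $\F$. All reductions are deterministic polynomial-time many-one reductions.

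\begin{remark}
In \cite{BDSS24} affine changes of coordinates are allowed. For a form this gives the same invariant, because $f(Ax)$ is the part of top degree of $f(Ax+c)$.
\end{remark}

\begin{example}
The invariant depends on the field. The cubic $f=x^3+y^3+z^3-3xyz$ is a product of three independent linear forms over $\C$, so that $\spa(f)=1$ there. Over $\R$ it is equivalent to $x(y^2+z^2)$, and $\spa(f)=2$.
\end{example}

\begin{definition}
Let $h$ be a form of positive degree on a vector space. We denote by $\cd(h)$ the least codimension of a linear subspace on which $h$ restricts to the zero polynomial.
\end{definition}

If $A$ is a matrix and $\va,\vb$ are disjoint vectors of variables, then in every characteristic
\begin{equation}\label{eq:cd}
\cd(\va^{T}A\vb)\geq\rank(A).
\end{equation}
Indeed, the polar bilinear form of $\va^TA\vb$ has rank $2\rank(A)$, and restriction to a subspace of codimension $c$ lowers the rank of a bilinear form by at most $2c$.

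\begin{proposition}\label{prop:count}
Let $0<k<d$ and let $f$ be a form of bidegree $(k,d-k)$ on $V'\oplus V''$, where $\dim V'=m$. Then there are linear coordinates $u_1,\ldots,u_m$ on $V'$ such that, writing
\[
f=\sum_{|\alpha|=k}u^\alpha h_\alpha
\]
with forms $h_\alpha$ on $V''$, the following hold.
\begin{enumerate}
\item[$(i)$] The number of non-zero $h_\alpha$ is at most $\binom{d}{k}\spa(f)$.
\item[$(ii)$] For every set $I$ of multi-indices of degree $k$ we have $\spa(f)\geq\sum_{\alpha\in I}(\cd(h_\alpha)-m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_n$ be a basis of $V'\oplus V''$, with coordinates $z_1,\ldots,z_n$, in which $f$ has $\spa(f)$ monomials. Write $e_i=e_i'+e_i''$ according to the direct sum. After renumbering, $e_1',\ldots,e_m'$ is a basis of $V'$, and we let $u_1,\ldots,u_m$ be the dual coordinates. For $\alpha\in\ZZ_{\geq0}^m$ define the Hasse derivative $D_\alpha f$ by
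\[
f\Big(v+\sum_{i=1}^m\lambda_ie_i\Big)=\sum_\alpha\lambda^\alpha D_\alpha f(v).
\]
For $v\in V''$ the left hand side is $\sum_{|\alpha|=k}\lambda^\alpha h_\alpha(v+\sum\lambda_ie_i'')$. Taking the part of degree $k$ in $\lambda$ we get
\begin{equation}\label{eq:restrict}
(D_\alpha f)|_{V''}=h_\alpha\qquad\text{for }|\alpha|=k.
\end{equation}

If $h_\alpha\neq0$ then $D_\alpha f\neq 0$, and so $z^\alpha$ divides some monomial of $f$. A monomial of degree $d$ has at most $\binom dk$ divisors of degree $k$. This proves $(i)$.

Now write $f=\sum_\alpha z^\alpha f_\alpha(z_{m+1},\ldots,z_n)$ with $\alpha\in\ZZ_{\geq0}^m$, so that $\spa(f)=\sum_\alpha\#f_\alpha$. The restriction of $D_\alpha f$ to $\{z_1=\cdots=z_m=0\}$ is $f_\alpha$. If $|\alpha|=k$ then $f_\alpha$ is a form of degree $d-k>0$. Setting one variable of each of its monomials equal to zero, we obtain a subspace of codimension at most $m+\#f_\alpha$ on which $D_\alpha f$ vanishes. Intersecting it with $V''$ and using \eqref{eq:restrict} gives $\cd(h_\alpha)\leq m+\#f_\alpha$. This proves $(ii)$.
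\end{proof}

\section{Heavy sets of linear forms}\label{sec2}

In this section we construct $q$ families of linear forms that cannot all be sparse in the same coordinate system, although any $q-1$ of them can.

Fix integers $k,q\geq2$ and $L\geq1$, and put
\[
\tau=4qk,\qquad b=4q\tau,\qquad D=(q-1)Lb.
\]
We choose a finite extension $E$ of $\F_0$ and an element $\gamma\in E^\times$ of order at least $qLb$ (possibly infinite). In characteristic zero we take $E=\Q$ and $\gamma=2$. In positive characteristic we take the smallest extension with more than $qLb$ elements, and a generator of $E^\times$. We fix a basis of $E$ over $\F_0$ and let $\eta=[E:\F_0]$.

Let $U$ be the space of polynomials in $E[X]$ of degree less than $D$, regarded as a vector space of dimension $\eta D$ over $\F_0$. We cut the sequence $1,\gamma,\ldots,\gamma^{qLb-1}$ into $qL$ runs of $b$ consecutive terms, and index the runs by the pairs $(c,i)\in[q]\times[L]$. We call $c$ the \emph{color} of the pair. Evaluation at the points of a run is an $\F_0$-linear map
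\[
\rho_{c,i}\colon U\to E^b\simeq\F_0^{\eta b}.
\]
We denote by $B_{c,i}\subseteq U^*$ the set of its $\eta b$ components. For fixed $k$ and $q$ we have $\eta=O(1+\log L)$, and all these forms can be computed in time polynomial in $L$.

\begin{lemma}\label{lem:basis}
For every $c\in[q]$, the union of the sets $B_{c',i}$ with $c'\neq c$ and $i\in[L]$ is a basis of $U^*$.
\end{lemma}

\begin{proof}
The corresponding runs consist of $D$ distinct points of $E$, so this is Lagrange interpolation.
\end{proof}

We now extend scalars to $\overline U:=U\otimes_{\F_0}\Fb$, keeping the notation $\rho_{c,i}$. The next lemma is a form of the subspace design property of folded Reed--Solomon codes, due to Guruswami and Kopparty \cite{GK16}. We include their argument since we need the statement after extension of scalars.

\begin{lemma}\label{lem:wronskian}
Let $H\subseteq\overline U$ be a subspace of dimension $\eta\tau$. Then at least $L/2$ of the maps $\rho_{c,i}$ have rank at least $k$ on $H$.
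\end{lemma}

\begin{proof}
Since $E/\F_0$ is separable, $\overline U$ is the direct sum of $\eta$ copies of $\Fb[X]_{<D}$, indexed by the embeddings $\sigma\colon E\to\Fb$. Each $\rho_{c,i}$ is the direct sum of the evaluations at the conjugate runs. The projection $H'$ of $H$ to some summand has dimension at least $\tau$. Let $\sigma$ be the corresponding embedding, put $g=\sigma(\gamma)$, and choose non-zero $P_1,\ldots,P_\tau\in H'$ of distinct degrees. Consider
\[
\Delta(X)=\det\big(P_j(g^{l}X)\big)_{0\leq l<\tau,\ 1\leq j\leq\tau}.
\]
The coefficient of $X^{\sum\deg P_j}$ in $\Delta$ is the product of the leading coefficients of the $P_j$ and the Vandermonde determinant of the distinct elements $g^{\deg P_j}$. Hence $\Delta\neq0$, and $\deg\Delta\leq\tau D$.

Suppose that $\rho_{c,i}$ has rank less than $k$ on $H$, and let $\gamma^a,\ldots,\gamma^{a+b-1}$ be its run. Then evaluation at $g^a,\ldots,g^{a+b-1}$ has rank less than $k$ on $H'$. So the above matrix has rank less than $k$ at each of the points $X=g^a,\ldots,g^{a+b-\tau}$, and $\Delta$ vanishes there to order greater than $\tau-k$. Different runs give different points. Thus the number $R$ of such pairs $(c,i)$ satisfies
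\[
R\,(\tau-k)(b-\tau)\leq\tau D=\tau b\,(q-1)L.
\]
Since $(\tau-k)(b-\tau)=\tau b\,(1-\frac1{4q})^2\geq\tau b\,(1-\frac1{2q})$ and $(q-\frac12)(1-\frac1{2q})\geq q-1$, we conclude that $R\leq(q-\frac12)L$.
\end{proof}

To avoid cancellations later on, we need a notion of density that survives after imposing $k-1$ linear conditions on the forms.

\begin{definition}\label{def:heavy}
Let $\beta$ be a basis of $\overline U$. We say that the pair $(c,i)$ is \emph{heavy} for $\beta$ if for every subspace $W\subseteq\Fb^{\eta b}$ of dimension less than $k$ there are more than $L$ vectors $e\in\beta$ with $\rho_{c,i}(e)\notin W$.
\end{definition}

\begin{proposition}\label{prop:heavy}
For every basis $\beta$ of $\overline U$ there are at least $L/4$ heavy pairs.
\end{proposition}

\begin{proof}
For each pair $(c,i)$ that is not heavy, choose a subspace $W_{c,i}$ of dimension less than $k$ such that at most $L$ vectors of $\beta$ are mapped outside $W_{c,i}$. Call these vectors \emph{exceptional} for $(c,i)$. There are at most $qL^2$ incidences between pairs and their exceptional vectors, and $\beta$ has $\eta D$ elements. Hence the $\eta\tau$ vectors of $\beta$ with the fewest incidences have, all together, at most
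\[
qL^2\cdot\frac{\tau}{D}=\frac{L}{4(q-1)}\leq\frac L4
\]
of them. Let $H$ be the span of these vectors. If $(c,i)$ is not heavy and none of these vectors is exceptional for it, then $\rho_{c,i}(H)\subseteq W_{c,i}$. So at most $L/4$ of the pairs provided by Lemma~\ref{lem:wronskian} fail to be heavy.
\end{proof}

\section{Forms with a polynomial gap}\label{sec3}

In this section we prove Theorem~\ref{thmA}. Throughout, $k=d-1\geq 2$. We need the following two lemmas, which are proved in the Appendix. We say that a coloring $\chi\colon\cV\to[q]$ of a set $\cV$ \emph{matches} a tuple $((v_1,c_1),\ldots,(v_k,c_k))\in(\cV\times[q])^k$ in position $a$ if $\chi(v_a)=c_a$.

\begin{lemma}\label{lem:label}
There is an integer $q\geq2$, depending only on $k$, with the following property. Given a finite set $\cV$ and a non-empty set $\cC\subseteq(\cV\times[q])^k$, it is NP-hard to distinguish between the two cases below.
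\begin{enumerate}
\item[(Y)] Some coloring matches each tuple of $\cC$ in at most one position.
\item[(N)] Every coloring matches some tuple of $\cC$ in all positions.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:shift}
Fix $0<\delta<1$ and let $\Omega=(\ZZ/2\ZZ)^l$. One can compute, in time polynomial in $l$, a set $T\subseteq\Omega$ of size $O(l^2)$ with the following property. For all subsets $A_1,\ldots,A_k\subseteq\Omega$ of density at least $\delta$, there are $t_1,\ldots,t_k\in T$ such that $\bigcap_a(A_a+t_a)$ has density at least $(\delta/2)^k$.
\end{lemma}

\subsection{The construction}\label{ssec:construction}

Let $q$, $\cV$ and $\cC$ be as in Lemma~\ref{lem:label}, and let $M$ be a power of $2$. We apply \S\ref{sec2} with
\[
L=M^{k-1}.
\]
Let $V'$ be the direct sum of copies $U_{v,m}$ of $U\otimes_{\F_0}\F$, one for each $(v,m)\in\cV\times[M]$. We denote by $B^{v,m}_{c,i}$ the set $B_{c,i}$ of the copy $U_{v,m}$, regarded as a set of linear forms on $V'$.

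Identify $[M]$ with an elementary abelian $2$-group, put $\Omega=[M]^k$, and let $T\subseteq\Omega$ be given by Lemma~\ref{lem:shift} for $\delta=\frac1{4q}$. For each $a\in[k]$ let
\[
\psi_a\colon\Omega\to[M]\times[L]
\]
be the bijection that separates the $a$-th component from the remaining $k-1$ components.

For each tuple $((v_a,c_a))_{a}\in\cC$, each $(t_1,\ldots,t_k)\in T^k$ and each $\omega\in\Omega$, put $(m_a,i_a)=\psi_a(\omega+t_a)$ and write down all the products
\begin{equation}\label{eq:products}
\ell_1\ell_2\cdots\ell_k\qquad\text{with }\ell_a\in B^{v_a,m_a}_{c_a,i_a}.
\end{equation}
This gives a list $g_1,\ldots,g_N$ of forms of degree $k$ on $V'$, where $N=|\cC|\,(|T|M\eta b)^k$. With new variables $w_1,\ldots,w_N$ we define the form of degree $d$
\[
f=w_1g_1+\cdots+w_Ng_N.
\]
We write $f$ using the same $\F_0$-basis of $U$ in each copy. Its coefficients lie in the image of $\ZZ$. Each $\ell_a$ involves at most $\eta D$ variables, and so
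\begin{equation}\label{eq:size}
\#f\leq N(\eta D)^k.
\end{equation}

\subsection{Counting monomials}

\begin{proposition}\label{prop:yes}
In case \textup{(Y)} we have $\spa(f)\leq N\eta D$.
\end{proposition}

\begin{proof}
Let $\chi$ be the coloring given by (Y). By Lemma~\ref{lem:basis} we may take the forms of color different from $\chi(v)$ as coordinates on $U_{v,m}$. Then in each product \eqref{eq:products} all factors but at most one are variables, and the remaining factor has at most $\eta D$ terms.
\end{proof}

\begin{proposition}\label{prop:no}
In case \textup{(N)} we have $\displaystyle\spa(f)\geq\frac{(ML)^k}{(8q)^k\,(k+1)!}$.
\end{proposition}

\begin{proof}
The form $f$ has bidegree $(k,1)$. By Proposition~\ref{prop:count}$(i)$ it is enough to prove the following claim: for every basis $(e_j)_{j\in J}$ of $V'$, with dual coordinates $u_j$, at least $(ML)^k/((8q)^kk!)$ monomials occur in some $g_y$. For this we may extend scalars to $\Fb$.

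By the Laplace expansion of the determinant, there is a partition $J=\bigsqcup J_{v,m}$ such that the vectors $e_j$ with $j\in J_{v,m}$ project to a basis $\beta_{v,m}$ of $U_{v,m}$. Fix $v\in\cV$. By Proposition~\ref{prop:heavy} there are at least $ML/4$ triples $(m,c,i)$ such that $(c,i)$ is heavy for $\beta_{v,m}$. Hence there is a color $\chi(v)$ for which
\[
S_v:=\{(m,i)\in[M]\times[L] : (\chi(v),i)\text{ is heavy for }\beta_{v,m}\}
\]
has density at least $\frac1{4q}$. By (N), some tuple $((v_a,c_a))_a\in\cC$ satisfies $c_a=\chi(v_a)$ for all $a$. We apply Lemma~\ref{lem:shift} to the sets $A_a=\psi_a^{-1}(S_{v_a})$. It gives $t_1,\ldots,t_k\in T$ and a set $\Omega'\subseteq\Omega$ with $|\Omega'|\geq M^k/(8q)^k$ such that
\[
(m_a,i_a):=\psi_a(\omega+t_a)\in S_{v_a}\qquad\text{for all }\omega\in\Omega'\text{ and }a\in[k].
\]

Fix $\omega\in\Omega'$, and let $\rho_a$ be the projection to $U_{v_a,m_a}$ followed by $\rho_{c_a,i_a}$. We choose successively indices $j_1,\ldots,j_k$ such that
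\[
j_a\in J_{v_a,m_a}\qquad\text{and}\qquad\rho_a(e_{j_a})\notin\langle\rho_a(e_{j_1}),\ldots,\rho_a(e_{j_{a-1}})\rangle.
\]
By Definition~\ref{def:heavy} there are more than $L$ choices at each step. The indices so chosen are distinct. For each $a$ there is a form $\varphi_a$ in the span of $B^{v_a,m_a}_{c_a,i_a}$ with
\[
\varphi_a(e_{j_1})=\cdots=\varphi_a(e_{j_{a-1}})=0\qquad\text{and}\qquad\varphi_a(e_{j_a})=1.
\]
The coefficient of $u_{j_1}\cdots u_{j_k}$ in $\varphi_1\cdots\varphi_k$ is the permanent of the matrix $(\varphi_a(e_{j_{a'}}))_{a,a'}$. This matrix is unitriangular, so its permanent is $1$. Since $\varphi_1\cdots\varphi_k$ is a linear combination of the products \eqref{eq:products}, the monomial $u_{j_1}\cdots u_{j_k}$ occurs in some $g_y$.

Finally, the sequence $(j_1,\ldots,j_k)$ determines $\omega$. Indeed, $j_a$ determines $m_a$, which is the $a$-th component of $\omega+t_a$. We have thus found at least $|\Omega'|L^k$ different sequences, and each monomial comes from at most $k!$ of them. This proves the claim.
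\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{thm:gap}
Let $d\geq3$ and $0<\varepsilon<\theta_d$. From $(\cV,\cC)$ one can compute in polynomial time a form $f$ of degree $d$ and an integer $r\geq1$ such that $\spa(f)\leq r$ in case \textup{(Y)}, and $\spa(f)\geq(\#f)^{\theta_d-\varepsilon}\,r$ in case \textup{(N)}.
\end{theorem}

\begin{proof}
Since $\theta_d=(k-1)^2/k^2$, we can fix a positive integer $h$ with
\[
\frac{(k-1)^2-4/h}{k^2+2/h}\geq\theta_d-\varepsilon.
\]
Let $M$ be the least power of $2$ with $M\geq(|\cV|+|\cC|)^h$. Let $f$ be the form of \S\ref{ssec:construction} and put $r=N\eta D$. Both can be computed in polynomial time. After adding unused elements to $\cV$, we may assume that $M$ exceeds any given constant.

The numbers $k$, $q$ and $b$ are constants, $|T|$ and $\eta$ are $O(\log^2M)$, and $|\cC|\leq M^{1/h}$. Moreover $D=(q-1)bM^{k-1}$. Therefore, by \eqref{eq:size},
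\[
r\leq M^{2k-1+2/h}\qquad\text{and}\qquad\#f\leq M^{k^2+2/h}.
\]
In case (Y) we conclude by Proposition~\ref{prop:yes}. In case (N), Proposition~\ref{prop:no} gives $\spa(f)\geq M^{k^2-2/h}$, and so
\[
\frac{\spa(f)}{r}\geq M^{(k-1)^2-4/h}\geq(\#f)^{\theta_d-\varepsilon}.\qedhere
\]
\end{proof}

\subsection{An upper bound}

The following observation uses only the well-known elimination of redundant variables (see \cite{Car06,Kay11}).

\begin{proposition}\label{prop:upper}
Assume that the characteristic of $\F$ is zero or greater than $d$. Given a non-zero form $f$ of degree $d$ with $s$ monomials, one can find, with polynomially many field operations, coordinates in which $f$ has at most $d\,s^{1-1/d}\spa(f)$ monomials.
\end{proposition}

\begin{proof}
Let $\nu$ be the rank of the linear map $v\mapsto\partial f/\partial v$. In any coordinates $f$ involves at least $\nu$ variables, so $\spa(f)\geq\nu/d$. In a basis extending a basis of the kernel of this map, $f$ involves only $\nu$ variables and has at most $\nu^d$ monomials. The better of this basis and the given one yields at most $\min(s,\nu^d)\leq s^{1-1/d}\nu$ monomials.
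\end{proof}

\begin{remark}
Unless $\mathrm{P}=\mathrm{NP}$, the best exponent in these characteristics lies between $\theta_d>1-\frac2{d-1}$ and $1-\frac1d$. We do not know its exact value. For cubics the two bounds are $1/4$ and $2/3$.
\end{remark}

\section{Hilbert's Nullstellensatz}\label{sec4}

In this section we prove Theorems~\ref{thmB} and~\ref{thmC}.

\subsection{Matrices of rank one}

It is known that $\HN_\F$ reduces to finding the minimum rank in an affine space of matrices \cite{BFS99}. We need a version in which the directions of the affine space are themselves spanned by matrices of rank one.

\begin{lemma}\label{lem:rankone}
From a system of polynomial equations one can compute in polynomial time square matrices $A_0,R_1,\ldots,R_\mu$ of the same size such that
\begin{enumerate}
\item[$(i)$] the matrices $R_1,\ldots,R_\mu$ are linearly independent and have rank one;
\item[$(ii)$] the affine space $\cA=A_0+\langle R_1,\ldots,R_\mu\rangle$ over $\F$ does not contain $0$;
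\item[$(iii)$] $\cA$ contains a matrix of rank one if and only if the system has a solution in $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
After introducing new unknowns for partial products, we may assume that the equations have degree at most two in the unknowns $\xi_1,\ldots,\xi_n$. Consider the following linear conditions on a matrix $Z=(Z_{ij})_{0\leq i,j\leq n}$: the conditions $Z_{00}=1$ and $Z_{i0}=Z_{0i}$, and the given equations with $\xi_i\xi_j$ replaced by $Z_{ij}$ for $i\leq j$ and $\xi_i$ replaced by $Z_{i0}$. We write them as
\[
\Lambda_h(Z)=c_h,\qquad h\in H,
\]
with linear forms $\Lambda_h$ and constants $c_h$. Their solutions of rank at most one are the matrices $(\xi_i\xi_j)$, where $\xi_0=1$ and $(\xi_1,\ldots,\xi_n)$ solves the system.

We now consider matrices $A$ with rows and columns indexed by $\{*\}\sqcup\{0,\ldots,n\}\sqcup H$, and denote by $Z(A)$ the block indexed by $\{0,\ldots,n\}$. Let $\cA$ be defined by
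\[
A_{**}=1,\qquad A_{*h}=0,\qquad\Lambda_h(Z(A))+A_{hh}=c_h\qquad(h\in H).
\]
Clearly $0\notin\cA$. If $A\in\cA$ has rank one, then $A_{hh}=A_{**}A_{hh}=A_{*h}A_{h*}=0$, and so $Z(A)$ gives a solution of the system. Conversely, a solution $\xi$ gives the matrix $pp^T\in\cA$, where $p=(1;1,\xi_1,\ldots,\xi_n;0)^T$.

It remains to find $A_0$ and the $R_i$. Let $\epsilon_i$ and $E_{ij}$ denote the standard basis vectors and matrix units. We take $A_0=E_{**}+\sum_hc_hE_{hh}$. The entries in positions other than $(*,*)$, $(*,h)$ and $(h,h)$ are free coordinates on the direction space of $\cA$. For each such position outside the block $Z$ we take the corresponding matrix unit. For each position $(i,j)$ in the block $Z$ we take
\[
\Big(\epsilon_i-\sum_{h\in H}\Lambda_h(E_{ij})\,\epsilon_h\Big)\Big(\epsilon_j+\sum_{h\in H}\epsilon_h\Big)^T.
\]
This matrix has zero row $*$, its block $Z$ is $E_{ij}$, and its entry $(h,h)$ is $-\Lambda_h(E_{ij})$. So all the chosen matrices have rank one and lie in the direction space. Their free coordinates form a unitriangular matrix, hence they are a basis of it.
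\end{proof}

In what follows we keep the notation of Lemma~\ref{lem:rankone}, and we let $S$ be the size of the matrices.

\subsection{Shortest equations}

In the next proof we repeat the matrix $A_0$ so many times that the contribution of the $R_i$ becomes negligible. Repetition is used for a similar purpose in the hardness proof for matrix sparsification \cite{GN10}.

\begin{theorem}\label{thm:exact}
Let $d\geq3$ and $0<\varepsilon<\frac13$. From a system of polynomial equations one can compute in polynomial time a form $f$ of degree $d$ and an integer $r\geq 1$ such that $\spa(f)\leq r$ if the system has a solution in $\F$, and $\spa(f)\geq(\frac43-\varepsilon)r$ otherwise.
\end{theorem}

\begin{proof}
Fix a positive integer $C$ with $(4C-1)/(3C+1)\geq\frac43-\varepsilon$, and put
\[
P=C\mu S^2,\qquad m=1+P+\mu,\qquad\kappa=Cm,\qquad r=\kappa(3P+\mu S^2)=\kappa P\Big(3+\frac1C\Big).
\]
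Let $V'$ be the space of dimension $m$ with coordinates $w,y_1,\ldots,y_P,z_1,\ldots,z_\mu$. Consider the block diagonal matrix
\[
\cM(y,z)=\Big((y_1+\cdots+y_P)A_0+\sum_{i=1}^\mu z_iR_i\Big)\oplus\diag(y_1,y_1,y_2,y_2,\ldots,y_P,y_P).
\]
With disjoint vectors of new variables $\va_1,\vb_1,\ldots,\va_\kappa,\vb_\kappa$ we define
\[
f=w^{d-3}\sum_{j=1}^{\kappa}\va_j^T\,\cM(y,z)\,\vb_j.
\]

Assume that the system has a solution, and let $A=A_0+\sum\lambda_iR_i$ have rank one. The substitution $z_i\mapsto z_i+\lambda_i(y_1+\cdots+y_P)$ replaces $A_0$ by $A$ in $\cM$. After a linear change of the first $S$ entries of each $\va_j$ and $\vb_j$, we may assume that $A$ has a single non-zero entry. Then, for each $j$, the first block contributes at most $P+\mu S^2$ monomials and the second block contributes $2P$. Hence $\spa(f)\leq r$.

Assume now that there is no solution, so that every matrix in $\cA$ has rank at least two. We claim that
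\begin{equation}\label{eq:four}
\rank\cM(y,z)\geq4\qquad\text{for all }(y,z)\in\F^P\times\F^\mu\text{ with }y\neq0.
\end{equation}
If $y$ has at least two non-zero entries, the second block has rank at least four. If it has exactly one, the second block has rank two and the first block is a non-zero multiple of an element of $\cA$. This proves the claim.

The form $f$ has bidegree $(d-2,2)$. Let $u$ be the coordinates on $V'$ given by Proposition~\ref{prop:count}, and expand the vector of forms $w^{d-3}\cdot(y,z)$ as $\sum_\alpha u^\alpha p_\alpha$ with $p_\alpha\in\F^P\times\F^\mu$. Since $\cM$ is linear, we have $h_\alpha=\sum_j\va_j^T\cM(p_\alpha)\vb_j$. The forms $w^{d-3}y_1,\ldots,w^{d-3}y_P$ are linearly independent, so at least $P$ of the $p_\alpha$ have a non-zero component in $\F^P$. For these we have $\cd(h_\alpha)\geq4\kappa$ by \eqref{eq:cd} and \eqref{eq:four}. Now Proposition~\ref{prop:count}$(ii)$ yields
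\[
\spa(f)\geq P(4\kappa-m)=\kappa P\Big(4-\frac1C\Big)\geq\Big(\frac43-\varepsilon\Big)r.\qedhere
\]
\end{proof}

\subsection{Sums of products}

For the lower bound in the next theorem we use the substitution method \cite{Pan66}. H\aa stad applied it in the same way to slices of rank one of a tensor in \cite{Has90}.

\begin{theorem}\label{thm:chow}
Let $d\geq3$ and consider the form of degree $d$
\[
f=w^{d-3}\cdot\va^T\Big(yA_0+\sum_{i=1}^\mu z_iR_i\Big)\vb
\]
in the variables $w,y,z_1,\ldots,z_\mu,\va,\vb$. Then the following are equivalent.
\begin{enumerate}
\item[$(a)$] The system of equations has a solution in $\F$.
\item[$(b)$] $\ch(f)\leq\mu+1$.
\item[$(c)$] $\pr(f)\leq\mu+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $(a)$ and let $A=A_0+\sum\lambda_iR_i$ have rank one. Then
\[
f=w^{d-3}\,y\cdot\va^TA\vb+\sum_{i=1}^\mu w^{d-3}(z_i-\lambda_iy)\cdot\va^TR_i\vb,
\]
and each summand is a product of $d$ linear forms. This gives $(b)$, which clearly implies $(c)$.

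Assume $(c)$. By a product we mean a product of polynomials of degree at most one, possibly zero. We show by induction on $j=0,\ldots,\mu$ that there are polynomials $\ell_1,\ldots,\ell_j$ of degree at most one, not involving $z_1,\ldots,z_j$, such that
\[
f_j=w^{d-3}\cdot\va^T\Big(yA_0+\sum_{i\leq j}\ell_iR_i+\sum_{i>j}z_iR_i\Big)\vb
\]
is a sum of $\mu+1-j$ products in the variables other than $z_1,\ldots,z_j$. The case $j=0$ is the hypothesis. For $j<\mu$, the coefficient of $z_{j+1}$ in $f_j$ is $w^{d-3}\va^TR\vb$ for some $R\in R_{j+1}+\langle R_1,\ldots,R_j\rangle$, and $R\neq0$ by Lemma~\ref{lem:rankone}$(i)$. So some factor of one of the products involves $z_{j+1}$. We set this factor equal to zero, solve for $z_{j+1}$ and substitute everywhere. One product disappears, the others remain products, and the $\ell_i$ still have degree at most one. This completes the induction.

Thus $f_\mu$ is a single product. It has degree one in $y$, and the coefficient of $y$ is $w^{d-3}\va^TA\vb$ for some $A\in\cA$, which is non-zero by Lemma~\ref{lem:rankone}$(ii)$. Exactly one factor of $f_\mu$ involves $y$, so this coefficient is again a product. By unique factorization the quadratic form $\va^TA\vb$ has a linear factor, and so $A$ has rank one by \eqref{eq:cd}. Now $(a)$ follows from Lemma~\ref{lem:rankone}$(iii)$.
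\end{proof}

\begin{remark}
Since $(b)$ and $(c)$ are equivalent, the same reduction applies to depth three circuits with any prescribed bound, at least $d$, on the number of factors in each product. This is the formulation of the minimum circuit size problem in \cite[\S1.1]{BDSS24}.
\end{remark}

The following converse completes the proof of Theorems~\ref{thmB} and~\ref{thmC}.

\begin{proposition}\label{prop:member}
For forms of a fixed degree $d$, the problems of deciding whether $\spa(f)\leq r$ and whether $\ch(f)\leq r$ reduce to $\HN_\F$.
\end{proposition}

\begin{proof}
We may assume that $r<\#f$. If $f$ has $n$ variables, there are at most $n^d$ monomials of degree $d$. For the Chow rank, we take the coefficients of $rd$ linear forms as unknowns and compare the coefficients of $f$ with those of the sum of $r$ products.

For $\spa(f)$, we take as unknowns two $n\times n$ matrices $A,A'$ and a scalar $\sigma_\alpha$ for each monomial $x^\alpha$ of degree $d$. Let $c_\alpha(A)$ be the coefficient of $x^\alpha$ in $f(Ax)$. We impose
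\[
AA'=\mathrm{Id},\qquad\sigma_\alpha^2=\sigma_\alpha,\qquad(1-\sigma_\alpha)\,c_\alpha(A)=0.
\]
A Boolean circuit of polynomial size checks that at most $r$ of the $\sigma_\alpha$ are equal to $1$. We add one unknown and one equation for each of its gates, and require its output to be $1$. The resulting system has polynomial size, and it is solvable if and only if $\spa(f)\leq r$.
\end{proof}

\section*{Appendix: Proofs of Lemmas~\ref{lem:label} and~\ref{lem:shift}}

In this appendix we deduce the two lemmas of \S\ref{sec3} from known results. Both deductions are of a standard kind; for the first one compare the multi-prover systems of \cite{Fei98}.

\begin{proof}[Proof of Lemma~\ref{lem:label}]
An instance of Label Cover consists of a bipartite graph with parts $\cV$ and $\mathcal W$, with at least one edge, and a map $\pi_{vw}\colon[q]\to[q]$ for each edge $vw$. A labeling $\chi\colon\cV\sqcup\mathcal W\to[q]$ satisfies the edge $vw$ if $\pi_{vw}(\chi(v))=\chi(w)$. By the PCP theorem \cite{AS98,ALMSS98} and the parallel repetition theorem \cite{Raz98}, for each $k$ there is $q$ for which it is NP-hard to distinguish the instances where some labeling satisfies all the edges from those where every labeling satisfies at most a fraction $1/k$ of them.

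Given an instance, let $\cC$ be the set of tuples $((v_a,c_a))_{a\in[k]}$ such that $v_1,\ldots,v_k$ have a common neighbor $w$ for which the $k$ values $\pi_{v_aw}(c_a)$ are pairwise distinct. If a labeling $\chi$ satisfies all the edges, then $\pi_{v_aw}(c_a)=\chi(w)$ at each matched position. So at most one position is matched, and (Y) holds.

Suppose that (N) fails, so that some coloring $\chi$ of $\cV$ matches no tuple in all positions. Then for each $w$ the elements $\pi_{vw}(\chi(v))$, with $v$ adjacent to $w$, take at most $k-1$ values. Labeling $w$ with the most frequent value, we satisfy at least a fraction $1/(k-1)>1/k$ of the edges. Hence the instances of the second kind satisfy (N). In particular, if $\cC$ is empty the instance is not of the second kind, and we output instead a fixed pair $(\cV,\cC)$ satisfying (Y).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
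Put $\lambda=(\delta/2)^k$. By \cite{AGHP92} one can compute in time polynomial in $l$ a list of $O((l/\lambda)^2)$ elements of $\Omega$ on which every non-trivial character of $\Omega$ has mean at most $\lambda$ in absolute value. Let $T$ be the set of elements of the list, and denote by $\mathbf E_t$ the mean over the list. If $A,A'\subseteq\Omega$ have densities $\alpha$ and $\alpha'$, then Fourier expansion, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\mathbf E_t\,\frac{|A\cap(A'+t)|}{|\Omega|}=\sum_{\phi\in\widehat\Omega}\widehat{1_A}(\phi)\,\widehat{1_{A'}}(\phi)\,\mathbf E_t\,\phi(t)\geq\alpha\alpha'-\lambda.
\]
We choose $t_1,\ldots,t_k$ successively. Suppose that $A=\bigcap_{a'<a}(A_{a'}+t_{a'})$ has density at least $(\delta/2)^{a-1}$, where $A=\Omega$ for $a=1$. Then for some $t_a\in T$ the set $A\cap(A_a+t_a)$ has density at least $2(\delta/2)^a-\lambda\geq(\delta/2)^a$.
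\end{proof}

\begin{thebibliography}{GALMV22}

\bibitem[AGHP92]{AGHP92} N. Alon, O. Goldreich, J. H\aa stad and R. Peralta, \emph{Simple constructions of almost $k$-wise independent random variables}, Random Structures Algorithms \textbf{3} (1992), 289--304.

\bibitem[ALMSS98]{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, \emph{Proof verification and the hardness of approximation problems}, J. ACM \textbf{45} (1998), 501--555.

\bibitem[AS98]{AS98} S. Arora and S. Safra, \emph{Probabilistic checking of proofs: a new characterization of NP}, J. ACM \textbf{45} (1998), 70--122.

\bibitem[BDS24]{BDS24} O. Baraskar, A. Dewan and C. Saha, \emph{Testing equivalence to design polynomials}, STACS 2024.

\bibitem[BDSS24]{BDSS24} O. Baraskar, A. Dewan, C. Saha and P. Sinha, \emph{NP-hardness of testing equivalence to sparse polynomials and to constant-support polynomials}, ICALP 2024; full version arXiv:2410.12251.

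\bibitem[BDJ26]{BDJ26} M. Bl\"aser, S. Dutta and G. Jindal, \emph{Problems from optimization and computational algebra equivalent to Hilbert's Nullstellensatz}, SODA 2026; arXiv:2510.19704.

\bibitem[BFS99]{BFS99} J. F. Buss, G. S. Frandsen and J. O. Shallit, \emph{The computational complexity of some problems of linear algebra}, J. Comput. System Sci. \textbf{58} (1999), 572--596.

\bibitem[Car06]{Car06} E. Carlini, \emph{Reducing the number of variables of a polynomial}, in Algebraic Geometry and Geometric Modeling, Springer, 2006, 237--247.

\bibitem[CGS23]{CGS23} S. Chillara, C. Grichener and A. Shpilka, \emph{On hardness of testing equivalence to sparse polynomials under shifts}, STACS 2023.

\bibitem[Fei98]{Fei98} U. Feige, \emph{A threshold of $\ln n$ for approximating set cover}, J. ACM \textbf{45} (1998), 634--652.

\bibitem[GALMV22]{GALMV22} V. Gonz\'alez-Aguilera, A. Liendo, P. Montero and R. Villaflor Loyola, \emph{On a Torelli Principle for automorphisms of Klein hypersurfaces}, arXiv:2212.13308.

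\bibitem[GN10]{GN10} L.-A. Gottlieb and T. Neylon, \emph{Matrix sparsification and the sparse null space problem}, APPROX 2010.

\bibitem[GK93]{GK93} D. Grigoriev and M. Karpinski, \emph{A zero-test and an interpolation algorithm for the shifted sparse polynomials}, AAECC-10, 1993.

\bibitem[GST23]{GST23} N. Gupta, C. Saha and B. Thankey, \emph{Equivalence test for read-once arithmetic formulas}, SODA 2023.

\bibitem[GK16]{GK16} V. Guruswami and S. Kopparty, \emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016), 161--185.

\bibitem[H\aa s90]{Has90} J. H\aa stad, \emph{Tensor rank is NP-complete}, J. Algorithms \textbf{11} (1990), 644--654.

\bibitem[Kay11]{Kay11} N. Kayal, \emph{Efficient algorithms for some special cases of the polynomial equivalence problem}, SODA 2011.

\bibitem[OY19]{OY19} K. Oguiso and X. Yu, \emph{Automorphism groups of smooth quintic threefolds}, Asian J. Math. \textbf{23} (2019), 201--256.

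\bibitem[Pan66]{Pan66} V. Ya. Pan, \emph{Methods of computing values of polynomials}, Russian Math. Surveys \textbf{21} (1966), 105--136.

\bibitem[Phe91]{Phe91} T. Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}, Invent. Math. \textbf{103} (1991), 1--8.

\bibitem[Raz98]{Raz98} R. Raz, \emph{A parallel repetition theorem}, SIAM J. Comput. \textbf{27} (1998), 763--803.

\bibitem[S\v S18]{SS18} M. Schaefer and D. \v Stefankovi\v c, \emph{The complexity of tensor rank}, Theory Comput. Syst. \textbf{62} (2018), 1161--1174.

\bibitem[Shi16]{Shi16} Y. Shitov, \emph{How hard is the tensor rank?}, arXiv:1611.01559.

\bibitem[Vid94]{Vid94} C. R. Videla, \emph{Hilbert's tenth problem for rational function fields in characteristic $2$}, Proc. Amer. Math. Soc. \textbf{120} (1994), 249--253.

\end{thebibliography}

\end{document}
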